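\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\mathsf{Int}\,}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\Visit}{\textsc{Visit}}

\title{Generalized Persistence Diagrams of 2-filtrations\\ by Divide and Conquer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    The generalized persistence diagram of a 2-filtration is the M\"obius
    inversion of its birth--death function. Morozov and Patel bound the time
    to compute it by $O(n^2m + Cm)$, where $m$ counts the simplices, $n$ their
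    minimal grades, and $C$ the intervals in the output. We give a short proof
    of the stronger bound $O(n^2m)$. The diagram can be read from a family of
    greedy bases indexed by a 3-dimensional grid. Within a cube of side $k$
    only $O(k)$ vectors change their place, so the problem on the cube
    compresses to a matrix of size $O(k)$, and we recurse.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

M\"obius inversion turns the ranks of a 1-filtration into its persistence
diagram~\cite{Patel}. Applied to the birth--death function, the same recipe
gives a diagram for a filtration with any number of
parameters~\cite{McClearyPatel,GulenMcCleary}. With two parameters, an interval
has four coordinates. Tabulating the ranks of all
intervals~\cite{BLO} therefore takes quartic time, although most of the
entries cancel in the inversion.

Suppose the complex has $m$ simplices, which enter at a total of $n \geq m$
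minimal grades, and the diagram is non-zero on $C$ intervals. The main result
of Morozov and Patel~\cite{MP} is that the diagram can be computed in
$O(n^2m + Cm)$ time. They sweep a path across the grid, maintaining its pairing
with vineyard updates~\cite{vineyards}. Each negative simplex carries a birth
curve with chains stored at its corners. A case analysis describes what every
transposition does to these data, and the expensive updates are charged to the
output. Clause et al.~\cite{CDMW} also use vineyards, and state a cubic bound
for the closely related signed barcode of a simplex-wise bifiltration. We use
no result from either paper.

We prove that $O(n^2m)$ time suffices, whatever the value of $C$
(\cref{thm:main}). This contains the bound of~\cite{MP}. The algorithm is
deterministic, works over any field, and allows ties among the grades as well
as any number of minimal grades per simplex. The proof has two parts. After
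the definitions in \cref{sec:background,sec:preliminaries}, we express the
diagram in \cref{sec:inversion} through the greedy bases of one family of
vectors under $O(n^2m)$ different orders. In \cref{sec:algorithm}, we compare
all these bases in constant amortized time each. There are no transpositions,
birth curves, or charging arguments. The one result we import is that Gaussian
elimination can be done in subcubic time, and it serves only to remove a factor
of $\log m$.

Several ingredients have a history. The compression in \cref{lem:compression}
is the contraction and deletion step of Eppstein's offline algorithm for
minimum spanning trees~\cite{Eppstein}, stated for vectors instead of edges.
Matrix algorithms with look-ahead~\cite{SM,BNS} likewise restrict attention to
the part of a matrix that is about to change. The view of persistence through
greedy bases is developed by Henselman and Ghrist~\cite{HG}. Sharing matrix
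reduction among many filtrations, including the restrictions of a 2-filtration
to lines, is the subject of the recent preprint~\cite{shared}; we have not
compared the methods in detail. That the 2-parameter diagram is an alternating
sum of 1-parameter pairings is already central to~\cite{MP}. What we add is a
3-dimensional indexing of the problem in which a cube holds about $k^3$ orders
but only $O(k)$ moving vectors.

\section{Background}
\label{sec:background}

\subsection{M\"obius inversion}

Let $L = \{0, \ldots, n\}^2$ with the product order and top element
$\top = (n,n)$. We write $a \vee b$ for the coordinatewise maximum of two
grades. The intervals $[a,b]$, with $a \leq b$, form a poset $\Int L$ in which
$[a',b'] \leq [a,b]$ means $a' \leq a$ and $b' \leq b$. For every
$f : \Int L \to \Z$, induction along this poset gives exactly one
$g : \Int L \to \Z$ with
\begin{equation}
    \label{eq:mobius}
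    f[a,b] = \sum_{[a',b'] \leq [a,b]} g[a',b']
    \qquad \text{for all } [a,b] \in \Int L.
\end{equation}
It is the \emph{M\"obius inversion} of $f$.

\subsection{Filtrations}

Fix a field and a simplicial complex $K$ with $m$ simplices. A
\emph{2-filtration} is a monotone map $F$ from $L$ to the subcomplexes of $K$,
with $F(0,0) = \emptyset$ and $F(\top) = K$. The input consists of the boundary
matrix of $K$ and, for each simplex, the minimal grades at which it is present.
There are at most $n$ such grades in all, so $m \leq n$. Field operations and
operations on $O(\log n)$-bit integers take unit time.

Let $Z_dF(a)$ and $B_dF(a)$ be the spaces of $d$-cycles and $d$-boundaries of
$F(a)$, viewed inside the chain space $C_d(K)$.

\begin{definition}[\cite{McClearyPatel,MP}]
    The {\bf birth--death function} of $F$ in dimension $d$ is
    \[
        ZB_dF[a,b] =
        \begin{cases}
            \dim \big( Z_dF(a) \cap B_dF(b) \big) & \text{if } b \neq \top, \\
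            \dim Z_dF(a)                          & \text{if } b = \top.
        \end{cases}
    \]
    Its M\"obius inversion is the {\bf persistence diagram} $\Dgm_d F$.
\end{definition}

To compute the diagram is to list the intervals where it is non-zero, with
their values.

\subsection{Greedy bases}

A \emph{family} is a finite set of labeled vectors; different members may be
equal as vectors, and some may be zero. We write $\spn{W}$ for the span of a
family $W$. Given a total order on $W$, its \emph{greedy basis} consists of the
members that are not in the span of their predecessors. It meets every prefix
of the order in a basis for the span of that prefix. Moreover:
\begin{itemize}
    \item[($*$)]
        If $G \subseteq W$ is linearly independent and every member outside $G$
        is in the span of the members of $G$ that precede it, then $G$ is the
        greedy basis.
\end{itemize}
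Indeed, every prefix is then spanned by its members in $G$, so by independence
no member of $G$ is in the span of its predecessors.

We store a family as the columns of a matrix. Row operations preserve the
linear relations among the columns. In the reduced row echelon form, the pivot
columns are the greedy basis for the left-to-right order, and they are distinct
unit vectors. Put $\omega = \log_2 7 < 3$.

\begin{theorem}[{\cite[Section 3.5]{JPS}, with the multiplication of \cite{Strassen}}]
    \label{thm:echelon}
    Over any field, the reduced row echelon form of a matrix with at most $r$
    rows and $r$ columns can be computed deterministically in $O(r^\omega)$
    time.
\end{theorem}

\section{Preliminaries}
\label{sec:preliminaries}

Fix a dimension $d$ in which $K$ has simplices. We define two families in
$C_d(K)$, and give each of their members a set of grades, its \emph{corners}.
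\begin{itemize}
    \item
        $X$ consists of the $d$-simplices. The corners of a simplex are its
        minimal grades.
    \item
        $Y$ consists of the boundaries $\partial\tau$ of the $(d+1)$-simplices,
        with the minimal grades of $\tau$ as corners, together with a basis of
        the cycle space $Z_d(K)$, each member of which has the single corner
        $\top$. (These cycles play the role of the implicit cells
        in~\cite{MP}.)
\end{itemize}
Let $X(a)$ and $Y(a)$ be the sets of members that have a corner $\leq a$. The
span of $Y(b)$ is $B_dF(b)$ if $b \neq \top$, and $Z_d(K)$ if $b = \top$. In
both cases it consists of cycles, and the cycles in $\spn{X(a)}$ form
$Z_dF(a)$. Hence
\begin{equation}
    \label{eq:intersection}
    ZB_dF[a,b] = \dim \big( \spn{X(a)} \cap \spn{Y(b)} \big).
\end{equation}
Let $E = X \sqcup Y$ and $\ell = |E|$, and number the members of $E$ once and
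for all. Since $\dim Z_d(K) \leq |X|$, each of $X$ and $Y$ has at most $n$
corners in total, $\ell \leq 2m$, and the sum of $\ell$ over all dimensions is
at most $3m$.

\paragraph{Sweeping the corners.}
List the corners of all members of $X$ by first coordinate, breaking ties
arbitrarily, and let $\alpha_1 \leq \cdots \leq \alpha_N$ be their first
coordinates. For $s \geq 0$ and $x \in X$, let $p_s(x)$ be the least second
coordinate of a corner of $x$ among the first $s$ entries of the list, or
$\infty$ if there is none. The \emph{$s$-order} sorts $X$ by $p_s$, and by
number in case of ties. Define $\beta_1 \leq \cdots \leq \beta_{N'}$, $q_t(y)$,
and the \emph{$t$-order} on $Y$ in the same way. Let $Y_{t,j}$ be the set of
the first $j$ members in the $t$-order. Throughout, positions that fall outside
a list are ignored.

If exactly $s$ of the $\alpha$'s are at most $a_1$, and exactly $t$ of the
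$\beta$'s are at most $b_1$, then
\begin{equation}
    \label{eq:sublevel}
    X(a) = \{ x : p_s(x) \leq a_2 \}
    \qquad \text{and} \qquad
    Y(b) = \{ y : q_t(y) \leq b_2 \}.
\end{equation}

\begin{definition}
    A {\bf state} is a triple $(s,t,j)$ of non-negative integers. It orders $E$
    in three blocks: first $Y_{t,j}$, by number; then $X$, in the $s$-order;
    then the rest of $Y$, by number. We write $G(s,t,j)$ for the greedy basis of
    $E$ in this order.
\end{definition}

\section{M\"obius Inversion from Greedy Bases}
\label{sec:inversion}

Fix $s$ and $t$. For $1 \leq j \leq |Y|$, we say that $x \in X$ is
\emph{paired} with the $j$-th member of the $t$-order if
\[
    x \in G(s,t,j-1) \setminus G(s,t,j).
\]
Let $P_{s,t}$ be the multiset of the points $(p_s(x), q_t(y))$ over all pairs
$(x,y)$, leaving out the points with an infinite coordinate. The next lemma is
the familiar description of a persistence pairing by ranks
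(compare~\cite{vineyards}).

\begin{lemma}[Pairing]
    \label{lem:pairing}
    Each member of $Y$ is paired with at most one member of $X$. For all
    integers $u$ and $v$, the number of points $(p,q)$ of $P_{s,t}$ with
    $p \leq u$ and $q \leq v$ is
    \[
        \dim \big( \spn{x : p_s(x) \leq u} \cap \spn{y : q_t(y) \leq v} \big).
    \]
\end{lemma}
\begin{proof}
    The set $R_j = X \setminus G(s,t,j)$ consists of those $x$ that lie in the
    span of $Y_{t,j}$ and the earlier members of $X$. So
    $\emptyset = R_0 \subseteq R_1 \subseteq \cdots$, and $R_j$ is the set of
    members paired with something in $Y_{t,j}$. A prefix $X'$ of the $s$-order
    has $\dim \spn{X' \cup Y_{t,j}} - \dim \spn{Y_{t,j}}$ members in
    $G(s,t,j)$. As $X'$ is linearly independent, it follows that
    \[
        |X' \cap R_j| = \dim \big( \spn{X'} \cap \spn{Y_{t,j}} \big).
    \]
    For $X' = X$ this reads $|R_j| = \dim \spn{Y_{t,j}}$, which grows by at most
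    one with each step in $j$. That is the first claim. For the second, choose
    $X' = \{ x : p_s(x) \leq u \}$ and $Y_{t,j} = \{ y : q_t(y) \leq v \}$.
\end{proof}

\paragraph{From pairings to the diagram.}
The multiset $P_{s,t}$ already inverts \eqref{eq:intersection} in the second
coordinates of $a$ and $b$. Taking differences in $s$ and $t$ inverts it in the
first coordinates. It remains to turn each resulting pair of grades into an
interval, which we do with a join. (This last step is an instance of the Galois
connection principle of~\cite{GulenMcCleary}, but we check it directly.)

\begin{theorem}
    \label{thm:inversion}
    For all $1 \leq s \leq N$, $1 \leq t \leq N'$, and $i,i' \in \{0,1\}$, and
    for every point $(p,q)$ of $P_{s-i,\,t-i'}$, place the weight $(-1)^{i+i'}$
    on the interval
    \[
        \big[\, (\alpha_s, p),\ (\alpha_s, p) \vee (\beta_t, q) \,\big].
    \]
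    Then the total weight on each interval is its value in $\Dgm_d F$.
\end{theorem}
\begin{proof}
    We verify \eqref{eq:mobius}. Fix an interval $[a,b]$. Because $a \leq b$, we
    have $[a', a' \vee b'] \leq [a,b]$ if and only if $a' \leq a$ and
    $b' \leq b$. Suppose that exactly $s^*$ of the $\alpha$'s are at most $a_1$
    and exactly $t^*$ of the $\beta$'s are at most $b_1$. Let $c_{s,t}$ count
    the points of $P_{s,t}$ that are $\leq (a_2,b_2)$, and note that
    $c_{0,t} = c_{s,0} = 0$, since $p_0$ and $q_0$ are infinite. The total weight
    on the intervals $\leq [a,b]$ is
    \[
        \sum_{s=1}^{s^*} \sum_{t=1}^{t^*}
            \big( c_{s,t} - c_{s-1,t} - c_{s,t-1} + c_{s-1,t-1} \big)
        = c_{s^*,t^*}.
    \]
    By \cref{lem:pairing}, \eqref{eq:sublevel}, and \eqref{eq:intersection},
    this equals $ZB_dF[a,b]$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

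By \cref{thm:inversion}, it is enough to find the difference
$G(s,t,j-1) \setminus G(s,t,j)$ for all $s,t \leq n$ and $1 \leq j \leq |Y|$.
We do so by subdividing the grid of states into smaller and smaller cubes.

\subsection{Compression}

A \emph{cube of side $k$} is a set of states of the form
\[
    Q = [s_0, s_0+k] \times [t_0, t_0+k] \times [j_0, j_0+k].
\]
Its \emph{active set} $A(Q) \subseteq E$ consists of
\begin{enumerate}
    \item the members of $X$ that own one of the corners $s_0+1, \ldots, s_0+k$
          in the list for $X$;
    \item the members of $Y$ that own one of the corners $t_0+1, \ldots, t_0+k$
          in the list for $Y$;
    \item the members of $Y$ in positions $j_0-k+1, \ldots, j_0+k$ of the
          $t_0$-order.
\end{enumerate}
Thus $|A(Q)| \leq 4k$.

\begin{lemma}[Locality]
    \label{lem:locality}
    All states in $Q$ induce the same order on $E \setminus A(Q)$.
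\end{lemma}
\begin{proof}
    For an inactive $x \in X$, the value $p_s(x)$ is constant on $Q$. So it
    suffices to show that an inactive $y \in Y$ stays in the same block. Its
    value $q_t(y)$ is constant on $Q$, and each step in $t$ changes the value of
    at most one other member, by lowering it. Therefore, if $y$ has position $i$
    in the $t_0$-order, its position stays between $i$ and $i+k$. Either
    $i \leq j_0 - k$, and $y \in Y_{t,j}$ throughout $Q$, or $i > j_0 + k$, and
    $y \notin Y_{t,j}$ throughout $Q$.
\end{proof}

When only a few members can move, nearly all the others are either always in
the greedy basis or never in it. Following Eppstein~\cite{Eppstein}, we divide
out the former and discard the latter.

\begin{lemma}[Compression]
    \label{lem:compression}
    Let $W$ be a family, let $A \subseteq W$, and fix an order on
    $W \setminus A$. There are disjoint sets $I, W' \subseteq W$ with the
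    following properties.
    \begin{enumerate}
        \item
            For every order on $W$ that extends the fixed one, the greedy basis
            of $W$ is the union of $I$ and the greedy basis of $W'$ taken modulo
            $\spn{I}$.
        \item
            The family $W'$ modulo $\spn{I}$ is represented by a matrix with at
            most $|A|$ rows and $2|A|$ columns. It can be computed in
            $O(r^\omega)$ time from a matrix for $W$ with at most $r$ rows and
            $r$ columns.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $I$ be the set of members of $W \setminus A$ that are in the greedy
    basis when $A$ is placed first, and $J$ the set of those that are in it when
    $A$ is placed last. Put $W' = A \cup (J \setminus I)$.

    Let $G$ be the greedy basis for any extension of the fixed order. A member
    of $W \setminus A$ has the most predecessors when $A$ is first and the fewest
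    when $A$ is last, so
    \[
        I \subseteq G \setminus A \subseteq J.
    \]
    Hence $G \setminus I$ is contained in $W'$, and it is independent modulo
    $\spn{I}$. Any other member of $W'$ lies outside $G$, so it is in the span
    of the members of $G$ that precede it. Modulo $\spn{I}$, it is then in the
    span of the members of $G \setminus I$ that precede it. The first claim
    follows from~($*$).

    Since $I \cup A$ spans $\spn{W}$ and $J$ is independent,
    $|J| \leq \dim \spn{W} \leq |I| + |A|$. Therefore $|W'| \leq 2|A|$ and
    $\dim \big( \spn{W} / \spn{I} \big) \leq |A|$. Two applications of
    \cref{thm:echelon} give $I$ and $J$. In the echelon form with $A$ first, the
    members of $I$ are unit vectors. Deleting their pivot rows and the zero rows
    leaves coordinates for $\spn{W} / \spn{I}$, and we keep the columns of $W'$.
\end{proof}

\subsection{Recursion}

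The procedure $\Visit(Q,W)$ receives a cube $Q$, whose side $k$ is a power of
two, and a family $W$ whose members are labeled by a subset of $E$. Each state
$z$ orders these labels, and so defines a greedy basis $G_W(z)$ of $W$.

\paragraph{Invariant.}
The matrix of $W$ has at most $16k$ rows and $16k$ columns. Furthermore, there
is a set $I_Q \subseteq E$, disjoint from $W$, such that
\[
    G(z) = I_Q \cup G_W(z) \qquad \text{for all } z \in Q.
\]
The set $I_Q$ is never stored.

\paragraph{Visiting a cube.}
By \cref{lem:locality}, we may apply \cref{lem:compression} to $W$ with
$A = A(Q) \cap W$ and the order on $W \setminus A$ shared by the states of $Q$.
This gives a family $W'$, with at most $4k$ rows and $8k$ columns, such that
\begin{equation}
    \label{eq:compressed}
    G(z) = (I_Q \cup I) \cup G_{W'}(z) \qquad \text{for all } z \in Q,
\end{equation}
where $I_Q \cup I$ is disjoint from $W'$.

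If $k > 1$, we call $\Visit(Q',W')$ on each of the eight subcubes $Q'$ of side
$k/2$. The invariant holds for these calls by \eqref{eq:compressed}.

If $k = 1$, the matrix has constant size, and we compute $G_{W'}$ at the eight
states of $Q$. By \eqref{eq:compressed}, on each of the four edges of $Q$ in
the $j$-direction,
\[
    G(s,t,j-1) \setminus G(s,t,j) = G_{W'}(s,t,j-1) \setminus G_{W'}(s,t,j).
\]
We write the member of $X$ in this set, if there is one, into entry $(s,t,j)$
of a table. Unit cubes that share an edge write the same value.

\paragraph{Initial calls.}
Let $M$ be the least power of two with $M \geq \ell$; then $M < 2\ell \leq 4n$.
We tile a box containing $[0,n] \times [0,n] \times [0,M]$ by
$\lceil n/M \rceil^2$ cubes of side $M$, and call $\Visit(Q,E)$ on each. The
invariant holds with $I_Q = \emptyset$. Every edge we need belongs to one of
the unit cubes, so the finished table contains all the pairings.

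\subsection{Analysis}
\label{sec:analysis}

\begin{theorem}
    \label{thm:main}
    Let $F$ be a 2-filtration of a complex with $m$ simplices that have at most
    $n$ minimal grades in total. The diagrams $\Dgm_d F$, for all $d$, can be
    computed deterministically in $O(n^2m)$ time. In particular, they can be
    computed in $O(n^2m + Cm)$ time, where $C$ is the size of the output.
\end{theorem}
\begin{proof}
    The recursion finds every $P_{s,t}$, and \cref{thm:inversion} turns these
    into the diagram. We show that one dimension takes $O(n^2\ell)$ time. The
    theorem follows because the values of $\ell$ sum to at most $3m$.

    \emph{Preparation.}
    Ordinary elimination finds a basis of $Z_d(K)$ in $O(m^2|X|)$ time. We sort
    the corners and tabulate $p_s$, $q_t$, the $t$-orders, and the position of
    every member in every $t$-order. One step in $s$ or $t$ changes at most one
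    value, so each row of these tables comes from the previous one in $O(\ell)$
    time. All of this is within $O(n^2\ell)$. Afterwards, we can compare two
    members in any state in constant time, and list $A(Q)$ in $O(k)$ time.

    \emph{Recursion.}
    In a cube of side $k$, finding $A(Q) \cap W$ and sorting the columns take
    $O(k^2)$ time, and the compression takes $O(k^\omega)$. An initial cube
    contains $(M/k)^3$ cubes of side $k$, so its total cost is of order
    \begin{equation}
        \label{eq:levels}
        \sum_{k = 1, 2, 4, \ldots, M} \Big( \frac{M}{k} \Big)^{3} k^{\omega}
        \;=\; M^3 \sum_{k = 1, 2, 4, \ldots, M} k^{\omega - 3}
        \;=\; O(M^3).
    \end{equation}
    As $M \leq 4n$, there are $O(n^2/M^2)$ initial cubes, for a total of
    $O(n^2M) = O(n^2\ell)$.

    \emph{Output.}
    By \cref{lem:pairing}, each $P_{s,t}$ has at most $\ell$ points, so
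    \cref{thm:inversion} places at most $4n^2\ell$ weights. An interval is a
    4-tuple of integers in $\{0, \ldots, n\}$. We radix sort the weighted
    intervals, add the weights on equal ones, and report the non-zero sums, in
    $O(n^2\ell)$ time.
\end{proof}

\begin{remark}
    With textbook elimination in place of \cref{thm:echelon}, every level in
    \eqref{eq:levels} costs $O(M^3)$, and the same algorithm runs in
    $O(n^2m \log m)$ time.
\end{remark}

\section{Conclusion}

The term $Cm$ in the bound of Morozov and Patel pays for keeping chains of
length $m$ up to date. Subdivision avoids this cost, because a cube of side $k$
works only with vectors of length $O(k)$. Two questions remain on the practical
side. The algorithm as written stores $O(n^2m)$ entries before cancelling them,
and it would be useful to reduce its memory. We also do not know whether the
running time $O(n^2m)$ can be reached with textbook elimination alone.

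\end{document}
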